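\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Saari's Homographic Conjecture]{A Short Proof of Saari's Homographic Conjecture for the Planar Three-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to Saari's homographic conjecture, a solution of the $n$-body problem cannot change its shape while its configurational measure stays constant. We give a short proof for three bodies in the plane, with arbitrary masses, energy, and angular momentum, and for every homogeneous potential of degree $-a$ with $0<a\le 2$. The proof needs no series expansion, elimination, or computer. Its tools are Liouville's theorem and Gronwall's inequality.
\end{abstract}

\maketitle

\section{Introduction}

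The problem studied here goes back to 1970, when Donald Saari \cite{saari} conjectured that \emph{the relative equilibria are the only solutions of the Newtonian $n$-body problem whose moment of inertia is constant}. McCord \cite{mccord} settled the planar case of three equal masses. Moeckel \cite{moeckel, moeckel2} treated three arbitrary masses with the help of a computer, and Diacu, P\'erez-Chavela, and Santoprete \cite{collinear} treated collinear motions. A computer-assisted proof for four equal masses in the plane has just appeared \cite{mitra}.

Saari later strengthened his conjecture by replacing the moment of inertia, $I$, with the configurational measure, $\mu=UI^{a/2}$, where $U$ is the potential and $-a$ its degree \cite{saari-book}. The stronger statement, known as Saari's homographic conjecture, is that \emph{the shape of the configuration is constant whenever $\mu$ is}.

Diacu, Fujiwara, P\'erez-Chavela, and Santoprete \cite{dfps} proved it for large sets of initial conditions. Their principal results, Theorems 5 and 6 of \cite{dfps}, concern three bodies in the plane with non-negative energy. The first allows $0<a<2$ but leaves out the values that $\mu$ takes at the rectilinear central configurations. The second removes this exception for $a=1$ and equal masses, by means of Taylor expansions along the critical level curve and a discussion of three cases. Fujiwara, Fukuda, Ozaki, and Taniguchi then proved the planar three-body conjecture for $a=1$ and $a=2$, first for equal masses \cite{ffot1, ffot2} and then for all masses \cite{ffot3}. The case of a general exponent is raised as an open problem in \cite{ffot2}. A proof of the whole conjecture was announced in the preprint \cite{tibboel}; we have not been able to verify it and make no use of it.

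Our main result is Theorem \ref{main}, which proves the conjecture in the planar three-body problem for all masses, all energies, and all real $a$ with $0<a\le2$. It contains Theorems 5 and 6 of \cite{dfps}, the theorem of \cite{ffot3}, and that of \cite{moeckel}. Theorems \ref{nbody} and \ref{local}, which are not needed for its proof, recover the remaining results of \cite{dfps} on solutions of constant configurational measure.

Two ingredients come from earlier work. The first, due to \cite{dfps}, is a condition that expresses the size of a non-homographic solution as a function of its shape; we derive it anew. The second, due to \cite{ffot3}, is to continue this condition analytically towards a complex configuration at which two normalised distances vanish. In \cite{ffot3}, the closest earlier work, this is done by solving a quadratic or quartic equation in series and computing the leading coefficients of three differential invariants.

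We remove these calculations. Liouville's theorem shows that such a complex configuration can always be reached, even when the level curve of $\mu$ is not algebraic. (The unboundedness of non-constant functions on a complex curve is a familiar tool in celestial mechanics; see \cite{albouy}, and \cite{mitra, zhou} for recent uses of complex curves in connection with Saari's conjecture.) Counting orders of magnitude then shows that the size of the system tends to zero there in finite complex time. For $a<2$ the energy integral forbids this, just as it forbids collisions in the Kepler problem with non-zero angular momentum. No coefficient of an expansion has to be known.

Section \ref{notations} fixes the notation, and Section \ref{evolution} separates size from shape. Section \ref{condition} derives the condition mentioned above, Section \ref{complex} studies the complex level curve, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{general} contains Theorems \ref{nbody} and \ref{local}.

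\section{Notations and definitions}
\label{notations}

We consider $n\ge3$ bodies in $\mathbb R^d$, with masses $m_k>0$ and total mass $M$. The configurations $q=(q_1,\dots,q_n)$ with $\sum m_kq_k=0$ form a vector space $E$. Norms and gradients in $E$ refer to the inner product $\langle p,q\rangle=\sum m_k\,p_k\cdot q_k$. For a fixed $a>0$, the {\it potential} and the equations of motion are
\[
U(q)=\frac1a\sum_{j<k}\frac{m_jm_k}{|q_j-q_k|^a},\qquad \ddot q=\nabla U(q).
\]
The {\it energy}, the {\it moment of inertia}, and the {\it configurational measure} are
\[
H=\tfrac12\|\dot q\|^2-U,\qquad I=\|q\|^2,\qquad \mu=UI^{a/2}.
\]
They are related by the Lagrange-Jacobi identity, $\ddot I=4H+2(2-a)U$.

A solution is {\it homographic} if $q_k(t)=R(t)\Omega(t)q_k(t_0)$ for all $k$ and $t$, with $R(t)>0$ and $\Omega(t)$ orthogonal. Equivalently, the ratios of the mutual distances are constant. It is {\it homothetic} if we can take $\Omega=1$, and a {\it relative equilibrium} if we can take $R=1$.

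\begin{conjecture}[Saari's homographic]
A solution along which $\mu$ is constant is homographic.
\end{conjecture}

We write $q=rs$, with $r=\sqrt I$ and $\|s\|=1$, so that $\mu=U(s)$. The gradient of the restriction of $U$ to the unit sphere is
\[
G=\nabla U(s)+aU(s)\,s,
\]
and the configuration is {\it central} if $G=0$. As in \cite{dfps}, we use the fictitious time $\tau$ given by $d\tau=dt/r^2$. A prime denotes $d/d\tau$.

\section{Evolution of size and shape}
\label{evolution}

In this section, $n$, $d$, and $a$ are arbitrary. Differentiating $q=rs$, we find $\dot q=\dot rs+s'/r$ and $\ddot q=\ddot rs+s''/r^3$. Since $\nabla U(q)=r^{-a-1}\nabla U(s)$ and $\langle s,s''\rangle=-\|s'\|^2$, the component of the equations of motion orthogonal to $s$ is
\begin{equation}
\label{shape}
s''+\|s'\|^2s=r^{2-a}G.
\end{equation}
This equation has the following consequences, the first of which is due to Saari \cite{saari-book}.

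\begin{lemma}
\label{basic}
If $\mu$ is constant, then $B=\|s'\|^2$ is constant, and
\begin{align}
\label{radial}
(r'/r)^2&=2Hr^2+2\mu r^{2-a}-B,\\
\label{second}
r^{2-a}\|G\|^2&=-D^2U(s)(s',s')-a\mu B.
\end{align}
\end{lemma}

\begin{proof}
Differentiating $U(s)=\mu$ gives $\langle G,s'\rangle=0$, so $\langle s',s''\rangle=0$ by (\ref{shape}). The energy integral reads $2H=\dot r^2+B/r^2-2\mu r^{-a}$, which is (\ref{radial}) because $r'/r=r\dot r$. Differentiating $U(s)=\mu$ a second time gives
\[
0=D^2U(s)(s',s')+\langle G-a\mu s,\ r^{2-a}G-Bs\rangle,
\]
which is (\ref{second}) because $\langle G,s\rangle=0$.
\end{proof}

\section{A condition for non-homographic solutions}
\label{condition}

We now take three bodies in the plane $\mathbb C$ and write (\ref{second}) in terms of the mutual distances. The space $E$ has complex dimension two, and the {\it angular momentum} $C=\langle\dot q,iq\rangle=\langle s',is\rangle$ is constant. Throughout, $(j,k,\ell)$ is a cyclic permutation of $(1,2,3)$, and
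\[
b=\frac a2,\qquad \alpha_j=m_km_\ell,\qquad c_j=\frac1{m_k}+\frac1{m_\ell},\qquad z_j(q)=q_k-q_\ell .
\]
The normalised squared distances $\rho_j=|z_j(s)|^2$ satisfy
\begin{equation}
\label{level}
\sum\alpha_j\rho_j=M,\qquad \sum\alpha_j\rho_j^{-b}=a\mu.
\end{equation}
The first and second derivatives of $U$ with respect to $\rho_j$ are
\[
F_j=-\tfrac12\alpha_j\rho_j^{-b-1},\qquad F_{jj}=\tfrac12(b+1)\alpha_j\rho_j^{-b-2},
\]
and the mixed derivatives vanish.

Let $\gamma_j=\nabla\rho_j-2\rho_js$ be the gradient of $\rho_j$ on the unit sphere. It is orthogonal to $s$ and, by rotation invariance, to $is$. The vector $\nabla\rho_j$ has the components $0$, $2z_j/m_k$, $-2z_j/m_\ell$ at the bodies $j,k,\ell$. Since $2z_k\cdot z_\ell=\rho_j-\rho_k-\rho_\ell$, the products $g_{jp}=\langle\gamma_j,\gamma_p\rangle$ are the polynomials
\begin{equation}
\label{gram}
g_{jj}=4\rho_j(c_j-\rho_j),\qquad
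g_{k\ell}=\frac{2(\rho_k+\rho_\ell-\rho_j)}{m_j}-4\rho_k\rho_\ell.
\end{equation}
Define the following functions of $\rho=(\rho_1,\rho_2,\rho_3)$:
\begin{gather*}
N=\sum_{j,p}g_{jp}F_jF_p,\qquad A_j=\frac1{\sqrt N}\sum_pg_{jp}F_p,\\
P=2a\mu+\sum_j\Big(2c_jF_j+F_{jj}\,(g_{jj}-A_j^2)\Big).
\end{gather*}
Since $G=\sum F_j\gamma_j$, we have $N=\|G\|^2$. The next lemma is a form of the condition found in \cite[Section 8]{dfps}.

\begin{lemma}
\label{cond}
Let $\mu$ be constant. On any time interval where $N>0$, there is a real constant $v$, with $v^2=B-C^2$, such that
\begin{gather}
\label{speed}
(\rho_j')^2=v^2(g_{jj}-A_j^2),\\
\label{size}
r^{2-a}N=-2Cv\sqrt N-v^2P.
\end{gather}
\end{lemma}

\begin{proof}
Put $u=G/\sqrt N$, so that $A_j=\langle\gamma_j,u\rangle$. The vectors $s,is,u,iu$ form an orthonormal basis of $E$, and $s'$ is orthogonal to $s$ and $u$. Hence
\[
s'=i(Cs+vu),
\]
where $v$ is continuous and $v^2=B-C^2$ is constant. Thus $\rho_j'=v\langle\gamma_j,iu\rangle$, and (\ref{speed}) follows from $g_{jj}=A_j^2+\langle\gamma_j,iu\rangle^2$.

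The complex linear form $z_j$ has squared norm $c_j$, and $(s,u)$ is a unitary basis, so $|z_j(u)|^2=c_j-\rho_j$. Also $2z_j(s)\cdot z_j(u)=\langle\nabla\rho_j,u\rangle=A_j$. Therefore
\[
|z_j(s')|^2=C^2\rho_j+CvA_j+v^2(c_j-\rho_j).
\]
By the chain rule,
\[
D^2U(s)(s',s')=\sum F_{jj}(\rho_j')^2+2\sum F_j|z_j(s')|^2 .
\]
Substituting into (\ref{second}), and using $2\sum F_j\rho_j=-a\mu$ and $\sum F_jA_j=\sqrt N$, we obtain (\ref{size}).
\end{proof}

\section{Analytic behaviour near complex collisions}
\label{complex}

In this section, we fix $\mu$ and follow the curve (\ref{level}) into the complex domain. Write $\rho_j=e^{\xi_j}$ with $\xi\in\mathbb C^3$, and let $\rho_j^\kappa=e^{\kappa\xi_j}$ for real $\kappa$. Then $|\rho_j^\kappa|=|\rho_j|^\kappa$, and $F_j$, $F_{jj}$, $g_{jp}$, and $N$ are entire functions of $\xi$. The notation $f\asymp h$ means that $f/h$ and $h/f$ are bounded.

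Let $\Gamma\subset\mathbb C^3$ be the set of all $\xi$ that satisfy (\ref{level}), and consider the system
\begin{equation}
\label{flow}
\frac{d\rho_j}{d\sigma}=\rho_j\frac{d\xi_j}{d\sigma}=m_j\big(\rho_k^{-b-1}-\rho_\ell^{-b-1}\big),\qquad j=1,2,3.
\end{equation}
Since $\alpha_jm_j$ does not depend on $j$, both sums in (\ref{level}) are first integrals. At a real point of $\Gamma$ that is not equilateral, their gradients are independent and the right hand side of (\ref{flow}) is not zero. The solution through that point therefore parametrises, for small real $\sigma$, the real curve (\ref{level}) near the point.

\begin{lemma}
\label{path}
Let $\xi(\sigma)$ be the solution of (\ref{flow}) that starts at a real, non-equilateral point of $\Gamma$. After a cyclic renumbering of the bodies, it can be continued analytically along a path on whose final part $d\rho_2/d\sigma\ne0$, the variable $\rho_2$ tends to $0$ along a straight segment, and
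\[
\rho_3\asymp\rho_2,\qquad \rho_1\to M/\alpha_1 .
\]
\end{lemma}

\begin{proof}
Let $D$ be the disc of convergence of $\xi(\sigma)$ about $\sigma=0$. Suppose that the three functions $1/\rho_j$ are bounded in $D$. Then $d\xi/d\sigma$ is bounded in $D$, by (\ref{flow}). If the radius of $D$ were finite, $\xi$ would be bounded too, and Cauchy's existence theorem would extend it to a larger disc. So $D=\mathbb C$. By Liouville's theorem the $1/\rho_j$ are constant, a contradiction. Hence $\min_j|\rho_j|$ takes arbitrarily small values in $D$. A large term in the second sum of (\ref{level}) must be balanced by another one, so there are points of $D$ at which two of the $\rho_j$ are as small as we please. We may suppose that these are $\rho_2$ and $\rho_3$.

Let $\Gamma_\delta$ be the part of $\Gamma$ where $|\rho_2|,|\rho_3|<\delta$, with $\delta$ small. There (\ref{level}) gives first $\rho_1=M/\alpha_1+O(\delta)$, and then $\alpha_2\rho_2^{-b}+\alpha_3\rho_3^{-b}=O(1)$. Thus, for some constant $K\ge1$,
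\[
K^{-1}|\rho_2|\le|\rho_3|\le K|\rho_2|\quad\text{on }\Gamma_\delta .
\]
By (\ref{flow}), $d\rho_2/d\sigma\asymp|\rho_2|^{-b-1}$ on $\Gamma_\delta$. So we can take $\rho_2$ as the independent variable, and then $d\xi_j/d\rho_2=O(1/|\rho_2|)$ for all $j$.

Go inside $D$ to a point where $|\rho_2|,|\rho_3|<\delta/K$, and from there move $\rho_2$ straight towards $0$. The inequality $|\rho_3|\le K|\rho_2|$ keeps the solution in $\Gamma_\delta$, and the bound on $d\xi/d\rho_2$ prevents it from blowing up before $\rho_2=0$. This is the required path.
\end{proof}

We need only the orders of magnitude of $N$, $A_2$, and $P$ along this path.

\begin{lemma}
\label{orders}
As $x=|\rho_2|\to0$ on the final part of the path,
\[
N\asymp x^{-2b-2},\qquad g_{22}-A_2^2\asymp1,\qquad P=O(x^{-b-2}).
\]
\end{lemma}

\begin{proof}
We have $F_1=O(1)$, $F_2\asymp F_3\asymp x^{-b-1}$, and $F_{jj}=O(x^{-b-2})$. By (\ref{gram}), all the $g_{jp}$ are bounded, $g_{22}$ and $g_{33}$ are $O(x)$, and $g_{23}\to-2M/(m_1\alpha_1)\ne0$. Hence
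\begin{align*}
N&=2g_{23}F_2F_3+O(x^{-2b-1})\asymp x^{-2b-2},\\
\sqrt N\,A_2&=g_{23}F_3+O(x^{-b})\asymp x^{-b-1}.
\end{align*}
So $A_2\asymp1$, which gives the second estimate. All the $A_j$ are bounded, because $\sqrt NA_j=O(x^{-b-1})$, and this gives the third.
\end{proof}

\section{Saari's homographic conjecture for three bodies in the plane}
\label{proof}

We are now ready for the main result.

\begin{theorem}
\label{main}
In the planar three-body problem with arbitrary positive masses and $0<a\le2$, every solution of constant configurational measure is homographic.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is constant but $\rho$ is not. Then there is a time interval on which $\rho'\ne0$ and the triangle is not equilateral. During this interval $\rho$ describes a real arc of the curve (\ref{level}). Apply Lemma \ref{path} at a point of the arc.

The functions $N$ and $d\rho_2/d\sigma$ are holomorphic along the resulting path and do not vanish near its end, so they have only finitely many zeros on it. By moving the initial point slightly along the real arc and making small detours, we avoid these zeros. Lemma \ref{cond} then applies near the initial point, and $v\ne0$ by (\ref{speed}). Moreover, $\sqrt N$ continues analytically along the path, and so does
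\[
w=-\frac{2Cv}{\sqrt N}-\frac{v^2P}{N}.
\]
On the real arc, $w=r^{2-a}>0$ by (\ref{size}). At the other end of the path, Lemma \ref{orders} gives
\begin{equation}
\label{zero}
w=O(x^{b})\to0 .
\end{equation}
If $a=2$, then $w$ is identically $1$, and we already have a contradiction.

Let $a<2$. On the real arc $w'/w=(2-a)r'/r$, so (\ref{radial}) and (\ref{speed}) give
\begin{equation}
\label{final}
v^2(g_{22}-A_2^2)\Big(\frac{dw}{d\rho_2}\Big)^2
=(2-a)^2\,w^2\Big(2Hw^{2/(2-a)}+2\mu w-B\Big).
\end{equation}
This identity persists along the path if we go around the zeros of $w$, which are isolated. Whichever branch of $w^{2/(2-a)}$ results, its modulus is $|w|^{2/(2-a)}$. Near the end of the path, the last factor in (\ref{final}) is therefore bounded, while $v^2(g_{22}-A_2^2)\asymp1$ by Lemma \ref{orders}. So there is a constant $L$ such that
\[
|dw/d\rho_2|\le L|w|
\]
on a final segment, first away from the zeros of $w$ and then, by continuity, at the zeros as well.

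By Gronwall's inequality, $|w(y)|\le e^{L|y-\tilde y|}\,|w(\tilde y)|$ for any two values $y,\tilde y$ of $\rho_2$ on this segment. Letting $\tilde y\to0$ and using (\ref{zero}), we find that $w$ vanishes on the whole segment. By the identity theorem it vanishes on the real arc, where it is positive. This contradiction proves the theorem.
\end{proof}

If $I$ is constant and $a\ne2$, the Lagrange-Jacobi identity shows that $U$, and hence $\mu$, is constant. We thus obtain Saari's original conjecture for three bodies in the plane, which for $a=1$ is Moeckel's theorem \cite{moeckel}.

\begin{corollary}
In the planar three-body problem with $0<a<2$, every solution of constant moment of inertia is a relative equilibrium.
\end{corollary}

\section{General results}
\label{general}

Theorem \ref{main} says nothing about more bodies, about motion in space, or about $a>2$. In this last section, we show that the partial results of \cite{dfps} in these directions also follow from Lemmas \ref{basic} and \ref{cond}.

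Part (i) of the next theorem consists of Theorems 1, 2, and 3 of \cite{dfps}, with essentially the same proof. Part (ii) extends their Theorem 5 to any $n$ and $d$. According to \cite{dfps}, Albouy and Chenciner obtained such an extension from Chazy's expansions; the argument below needs no expansion.

\begin{theorem}
\label{nbody}
Let $0<a<2$, and consider a solution of the $n$-body problem in $\mathbb R^d$ with constant configurational measure $\mu$.
\begin{enumerate}
\item[(i)] If it has a collision in the past or in the future, or if it lies on a fixed line, then it is homothetic.
\item[(ii)] If $H\ge0$, then $\mu$ is the configurational measure of some central configuration.
\end{enumerate}
\end{theorem}

\begin{proof}
If $B=0$, then $s$ is constant and $G=0$ by (\ref{shape}), so both conclusions hold. Let $B>0$. The level set $\{\|s\|=1,\ U(s)=\mu\}$ is compact and free of collisions, and (\ref{radial}) keeps $r$ away from $0$. The mutual distances are therefore bounded away from $0$, and the solution exists for all real $t$. It cannot lie on a fixed line, since the distance between the two outermost bodies would be a positive, strictly concave function on $\mathbb R$. This proves (i).

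If $H\ge0$, then $\ddot I>0$, so $r$ is unbounded. The right hand side of (\ref{second}) is bounded, so $\inf\|G\|=0$ along the solution. By compactness, $G$ vanishes somewhere on the level set.
\end{proof}

Theorem 4 of \cite{dfps}, first proved in \cite{collinear}, states that collinear solutions with non-zero angular momentum are homographic. Such a solution lies in the plane orthogonal to its angular momentum, so $s=e^{i\theta}y$ with $y$ real and $\theta'=C$. After multiplication by $e^{-i\theta}$, the imaginary part of (\ref{shape}) reads $2Cy'=0$, which proves the statement.

Finally, we recover Theorems 7 and 8 of \cite{dfps}. For $a\le2$ they are contained in Theorem \ref{main}, but they hold for every $a>0$. In part (i) the angular momentum is kept bounded, as it is implicitly in the proof given in \cite{dfps}.

\begin{theorem}
\label{local}
Consider the planar three-body problem with $a>0$.
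\begin{enumerate}
\item[(i)] Given a non-central configuration $q$ and a bound on $|C|$, no solution of constant configurational measure with sufficiently small $B-C^2$ passes through $q$.
\item[(ii)] Given the initial value of $I$ and the values of $C$ and $B-C^2>0$, no solution of constant configurational measure starts sufficiently close to an equilateral triangle.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i), the left hand side of (\ref{size}) is a fixed positive number, whereas the right hand side tends to $0$ with $v$.

For (ii), note that the derivation of (\ref{size}) remains valid at an instant when $N=0$. It suffices to choose the unit vector $u$, orthogonal to $s$ and $is$, so that $s'=i(Cs+vu)$, and to put $A_j=\langle\gamma_j,u\rangle$. In all cases,
\[
P=\Big(2a\mu+2\sum c_jF_j\Big)+\sum F_{jj}\langle\gamma_j,iu\rangle^2 .
\]
At an equilateral triangle the bracket vanishes, because $a\mu=M\rho_1^{-b-1}$ and $\sum c_j\alpha_j=2M$. The $\gamma_j$ span the plane orthogonal to $s$ and $is$, because the sides are local coordinates for non-collinear triangles up to congruence. Since $F_{jj}>0$, it follows that $P$ exceeds a positive constant near the equilateral shape, whatever $u$ is. But $N$ tends to $0$ there, while $r$, $C$, and $v^2>0$ are fixed. So (\ref{size}) fails.
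\end{proof}

\end{document}
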